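\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\hat{\mathcal R}}
\newcommand{\s}{\hat\sigma}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ct}{\operatorname{ct}}

\begin{document}
\title{Sharp degree bounds for matrix rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variety of $n\times n$ matrices of $r$-border rigidity at most $s$. The largest degree of an irreducible component was previously determined for $s\le n$. We (i) find its logarithm up to an absolute constant factor for every $s$, whenever $2\le r\le n-\sqrt n$, (ii) find the degree itself asymptotically in Valiant's range, (iii) lower the Kumar--Volk bound on the degree of an equation from $n^3$ to $O(n^2)$, and (iv) prove that, for $r=\epsilon n$, equations of polynomial degree exist if and only if the codimension is $\Omega(n^2/\log n)$.
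\end{abstract}
\maketitle

\section{Introduction}

How large must the degree of a polynomial be if it is to certify that a matrix is rigid? A matrix is rigid if many entries must be changed to lower its rank. Valiant \cite{Val} showed that matrices whose rank cannot be brought down to $\epsilon n$ by $n^{1+\alpha}$ changes have no linear circuits of linear size and logarithmic depth. The papers \cite{KLPS,GHIL} approach rigidity through polynomials vanishing on all non-rigid matrices, and lead to the following question.

\smallskip
\noindent\textbf{Problem.} Determine the degrees of the varieties of non-rigid matrices, and the least degrees of their equations.
\smallskip

Our results are stated in \S\ref{results}, after definitions and a review of earlier work. In \S\ref{formulation} we translate lower bounds into statements about function fields. In \S\ref{monomials} we prove the upper bounds and treat Valiant's range. The lower bounds come from two constructions, an elementary one in \S\ref{bilinear} and one using Schubert calculus in \S\ref{schubert}.

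\subsection{The varieties we study}
Let $\s_r=\s_{r,n}\subset\Mat_n$ be the variety of complex matrices of rank at most $r$. For a set $S$ of entries, let $L^S$ be the space of matrices supported on $S$. Put
\[
J_S=\overline{\s_r+L^S},\qquad \cR[n,r,s]=\bigcup_{|S|=s}J_S .
\]
The second variety consists of the matrices of \emph{$r$-border rigidity at most $s$}. Throughout,
\[
k=n-r,\qquad N=n^2-k^2=\dim\s_r,\qquad 0\le s<k^2 .
\]
Every irreducible component of $\cR[n,r,s]$ is some $J_S$ and has codimension $u=k^2-s$ (\cite{KLPS}, \cite[\S2.1]{GHIL}). An \emph{equation} of a variety is a nonzero polynomial vanishing on it. We study three numbers:
\begin{itemize}
\item $d_{n,r,s}$, the largest degree of a component of $\cR[n,r,s]$;
\item $\delta_{n,r,s}$, the least $D$ such that every component has an equation of degree at most $D$;
\item $\Delta_{n,r,s}$, the least degree of an equation of $\cR[n,r,s]$ itself.
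\end{itemize}
Clearly $\delta_{n,r,s}\le\Delta_{n,r,s}$, and $\delta_{n,r,s}=d_{n,r,s}$ in the hypersurface case $u=1$.

\subsection{Notation and conventions}
We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. Partitions are identified with their Young diagrams, and $\lambda'$ is the conjugate of $\lambda$. The cell $x=(i,j)$ has content $\ct(x)=j-i$ and hook length $h(x)$. The number of standard tableaux of shape $\lambda$ is $f^\lambda$, and $c^\nu_{\lambda^1\cdots\lambda^q}$ is the coefficient of the Schur function $s_\nu$ in $s_{\lambda^1}\cdots s_{\lambda^q}$. See \cite{Ful} for these notions. The letter $\nu$ always denotes the $k\times k$ square. Classically,
\begin{equation}\label{hook}
d_{n,r,0}=\deg\s_r=\dim S_\nu\C^n=\prod_{x\in\nu}\frac{n+\ct(x)}{h(x)} .
\end{equation}

\subsection{Previous work}
The degree theorem of Gesmundo, Hauenstein, Ikenmeyer and Landsberg, completed by Aluffi, is the following.

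\begin{theorem}[\cite{GHIL,Alu}]\label{old}
If $s\le n$, then
\[
d_{n,r,s}=\sum_{m=0}^s(-1)^m\binom sm d_{n-m,r-m,0},
\]
and this degree is attained when $S$ lies on the diagonal.
\end{theorem}

Aluffi \cite{Alu} also gives formulas when $S$ is assembled, in disjoint rows and columns, from row segments, column segments, three-cell corners and $2\times2$ squares. All these sets have at most $2n$ elements. So these results do not reach Valiant's range $s=n^{1+\alpha}$, and they reach the hypersurface case only for $k=O(\sqrt n)$.

For $r=\epsilon n$ and $u=1$, a substantial reduction in degree was anticipated in \cite{GHIL}. In the opposite direction, applying Theorem \ref{old} inside a submatrix gives $d_{n,r,k^2-1}\ge2^{\Omega(n\log n)}$. We know of no better earlier lower bound. For hypersurfaces the question concerns circuit polynomials of the determinantal matroid, which are studied in \cite{KRT}.

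As for equations, Kumar, Lokam, Patankar and Sarma \cite{KLPS} found equations of degree $n^{O(n^2)}$ and asked for better bounds. It was conjectured in \cite{GHIL} that each component has an equation of polynomial degree when $r=\epsilon n$ and $s=n^{1+\alpha}$, for any fixed $0<\epsilon,\alpha<1$. The best bound known to us is due to Kumar and Volk.

\begin{theorem}[\cite{KV}]\label{kv}
If $\epsilon<1/25$ and $n$ is large, then $\Delta_{n,\epsilon n,\epsilon n^2}\le n^3$.
\end{theorem}

\subsection{Our results}\label{results}
When $k<\sqrt n$, Theorem \ref{old} applies to every $s$. Our first theorem treats every $s$ for all the remaining ranks $r\ge2$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following hold for all $0\le s<k^2$.
\begin{enumerate}
\item If $2\le r\le n/2$, then $\ 2^{crn}\le d_{n,r,s}\le 4^{rn}$.
\item If $\sqrt n\le k\le n/2$, then
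\[
\max\big\{2^{ck^2},\,(cn/k)^{k^2}\big\}\le d_{n,r,s}\le(2n/k)^{k^2}.
\]
\end{enumerate}
In particular, $\log d_{n,r,s}=\Theta(\log\deg\s_r)$ uniformly for $2\le r\le n-\sqrt n$. If $\sqrt n\le k=o(n)$, then $\log d_{n,r,s}\sim\log\deg\s_r\sim k^2\log(n/k)$.
\end{theorem}

Thus for $r=\epsilon n$ there are hypersurface components of degree $2^{\Theta(n^2)}$. The reduction anticipated in \cite{GHIL} can affect only the constant in the exponent. The hypothesis $r\ge2$ is needed, since for $r=1$ the hypersurface components have degree at most $n$ \cite{GHIL}.

In Valiant's range, and well beyond it, we obtain the degree up to an exponentially small relative error.

\begin{theorem}\label{valiant}
If $r\ge1$, $a\le k$ and $s\le a^2$, then
\[
d_{n,r,0}-d_{n-1,r-1,0}\sum_{j=0}^{a-1}\binom kj^2\ \le\ d_{n,r,s}\ \le\ d_{n,r,0}.
\]
Hence for each $\epsilon>0$ there is $\gamma>0$ such that, if $k\ge\epsilon n$, $s\le\gamma n^2$ and $n$ is large, then $d_{n,r,s}\ge(1-e^{-\epsilon^2n/4})\,d_{n,r,0}$.
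\end{theorem}

The degree of an equation behaves very differently, and is governed by the codimension.

\begin{theorem}\label{equations}
Let $r,k\ge2$, $\mu=\min\{r,k\}$, $u=k^2-s$ and $c_0=2^{-15}$. Then
\begin{align*}
\max\{r+1,\ 2^{c_0k\mu/u}\}&\le\delta_{n,r,s}\le n^2\,(d_{n,r,0})^{1/u},\\
\max\{s+1,\ \delta_{n,r,s}\}&\le\Delta_{n,r,s}\le n^2\,4^{n^2/u}.
\end{align*}
\end{theorem}

The following is immediate.

\begin{corollary}\label{threshold}
Fix $\epsilon>0$ and let $\epsilon n\le r\le(1-\epsilon)n$.
\begin{enumerate}
\item Both $\log\delta_{n,r,s}$ and $\log\Delta_{n,r,s}$ are $\Theta(\log n+n^2/u)$. So either number is polynomially bounded in $n$ if and only if $u=\Omega(n^2/\log n)$.
\item If $u=\Omega(n^2)$, then $\Delta_{n,r,s}=O(n^2)$. If also $s=\Omega(n^2)$, then $\Delta_{n,r,s}=\Theta(n^2)$.
\end{enumerate}
\end{corollary}

Part (2) gives the conjecture of \cite{GHIL} for all $\epsilon$ and $\alpha$. Under the hypotheses of Theorem \ref{kv} we have $u>0.88n^2$, so the bound $n^3$ becomes $5n^2$, which is optimal up to a constant factor.

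\subsection{Future work}
We do not determine the constant in the exponent of $d_{n,\epsilon n,k^2-1}$. For $s=n^{1+\alpha}$, our bounds place $\Delta_{n,\epsilon n,s}$ only between $s+1$ and $O(n^2)$. Our equations, like those of \cite{KV}, come from a dimension count and are not explicit.

\section{Geometric formulation}\label{formulation}

\subsection{Coordinate rings}
We regard the entries $x_{ij}$ as elements of $\C[\s_r]$ and of its fraction field $K$. Let $A_S\subset\C[\s_r]$ be the subalgebra generated by the entries outside $S$. The variety $J_S$ is the product of $L^S$ with the closure of the projection of $\s_r$ to the coordinates outside $S$. Hence, as graded rings,
\begin{equation}\label{ring}
\C[J_S]\cong A_S[y_e:e\in S],
\end{equation}
where the $y_e$ are new variables. So $J_S$ is a component of $\cR[n,r,|S|]$ if and only if $\dim A_S=N$. In that case
\begin{equation}\label{hilb}
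\dim (A_S)_m=\deg J_S\cdot\frac{m^{N-1}}{(N-1)!}+O(m^{N-2}).
\end{equation}
If $S'\subset S$, then $A_S\subset A_{S'}\subset\C[\s_r]$. So if $J_S$ is a component, then $J_{S'}$ is a component of $\cR[n,r,|S'|]$ of at least the same degree. Therefore
\begin{equation}\label{mono}
d_{n,r,k^2-1}\le d_{n,r,s}\le d_{n,r,0}.
\end{equation}

\subsection{Certificates}

\begin{definition}
Let $D>1$ be real. A \emph{$(u,D)$-certificate} for $\s_{r,n}$ is a pair $(E,U)$ of disjoint sets of entries, with $|U|=u$, such that:
\begin{enumerate}
\item $E$ is algebraically independent in $K$, and each element of $U$ is algebraic over $\C(E)$;
\item no nonzero polynomial of degree less than $D$ with coefficients in $\C(E)$ vanishes at the tuple $U$.
\end{enumerate}
\end{definition}

For $U=\{z\}$, condition (2) says that $z$ has degree at least $D$ over $\C(E)$. Discarding elements of $U$, or lowering $D$, preserves the conditions.

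\begin{lemma}\label{cert}
If $\s_{r,n}$ has a $(u,D)$-certificate, then $\delta_{n,r,k^2-u}\ge D$. If $u=1$, then $d_{n,r,s}\ge D$ for all $s<k^2$.
\end{lemma}

\begin{proof}
Extend $E$ to a transcendence basis $E'$ of $K$ consisting of entries. Since $U$ is algebraic over $\C(E)$, it is disjoint from $E'$, and $E'\setminus E$ is algebraically independent over $\C(E,U)$. So $(E',U)$ is again a certificate.

Let $S$ be the complement of $E'\cup U$. Then $|S|=k^2-u$ and $J_S$ is a component. By \eqref{ring}, an equation of $J_S$ of degree less than $D$ would give a relation of degree less than $D$ among $E'\cup U$, contradicting (2). The last assertion follows from \eqref{mono}.
\end{proof}

\subsection{Combining certificates}
Coning and gluing are familiar ways of producing bar frameworks with many realizations; see \cite{BS,GKT}. We need analogues that keep track of the degrees of individual entries.

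\begin{lemma}\label{pad}
A $(u,D)$-certificate for $\s_{r,n}$ yields one for $\s_{r,n+1}$ and one for $\s_{r+1,n+1}$.
\end{lemma}

\begin{proof}
The first claim holds because restriction to a submatrix maps $\s_{r,n+1}$ onto $\s_{r,n}$. For the second, index the new row and column by $0$. The Schur complement $x_{ij}-x_{i0}x_{0j}/x_{00}$, together with the $2n+1$ new entries, gives a birational map $\s_{r+1,n+1}\dashrightarrow\s_{r,n}\times\C^{2n+1}$. Add the new entries to $E$. The other entries differ from those of the Schur complement by elements of $\C(E)$, and translations preserve degrees of polynomials.
\end{proof}

\begin{lemma}\label{product}
Suppose $\s_{r,n_i}$ has a $(u_i,D)$-certificate for $i=1,2$. Then $\s_{r,n_1+n_2}$ has a $(u_1+u_2,D)$-certificate.
\end{lemma}

\begin{proof}
Place the certificates $(E_i,U_i)$ in two diagonal blocks. Concatenating rank factorizations shows that $\s_{r,n_1+n_2}\to\s_{r,n_1}\times\s_{r,n_2}$ is surjective. The monomials in $E_i\cup U_i$ of degree less than $D$ in $U_i$ are linearly independent over $\C$. Their pairwise products therefore remain independent in $\C[\s_{r,n_1}]\otimes\C[\s_{r,n_2}]$. Hence $(E_1\cup E_2,U_1\cup U_2)$ is a certificate.
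\end{proof}

\begin{lemma}\label{glue}
Let $r\ge2$, and suppose $\s_{r,n_i}$ has a $(1,D_i)$-certificate for $i=1,2$. Then $\s_{r,n}$ has a $(1,D_1D_2)$-certificate for $n=n_1+n_2+r-1$.
\end{lemma}

\begin{proof}
Place the certificates $(E_i,\{z_i\})$ in submatrices $M_1,M_2$ that have disjoint columns and exactly one common row $\rho$. Arrange that $z_1$ and $z_2$ lie in row $\rho$, in columns $a$ and $b$. There remain $r$ unused rows and $r-1$ unused columns. Together with row $\rho$ and columns $a,b$, they define a submatrix $M_3$ of size $r+1$. Let $z$ be an entry of $M_3$ in row $\rho$ other than $z_1,z_2$. Let $E_3$ consist of the entries of $M_3$ other than $z_1,z_2,z$.

We claim that the projection $\s_{r,n}\to\s_{r,n_1}\times\s_{r,n_2}\times\C^{E_3}$ is dominant. Take a general point of the target, and choose $z$ so that $\det M_3=0$. Write each $M_i$ as a matrix of pairings $\varphi_p(w_q)$ between covectors and vectors of $\C^r$. The group $GL_r$ acts on each of these three factorizations.

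First move the factorization of $M_2$ so that its covector $\varphi_\rho$ agrees with that of $M_1$. The stabilizer of $\varphi_\rho$ is transitive on the affine hyperplane $\{\varphi_\rho=z_2\}$, which has positive dimension. So we may also make $w_a$ and $w_b$ linearly independent. The corresponding two vectors for $M_3$ are independent too, by generality.

Now $GL_r$ is transitive on the triples $(\varphi,w,w')$ with $w,w'$ independent, $\varphi(w)=z_1\ne0$ and $\varphi(w')=z_2$. To see this, complete $w,w'$ to a basis using vectors of $\ker\varphi$. Thus the three factorizations can be made to agree on row $\rho$ and columns $a,b$. Together they define a matrix of rank at most $r$, which proves the claim.

As in Lemma \ref{product}, the field $F=\C(E_1,E_2,z_1,z_2)$ has degree at least $D_1D_2$ over $\C(E_1,E_2)$. By the claim, $E_3$ is algebraically independent over $F$. Expanding $\det M_3=0$ along row $\rho$ gives
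\[
z=\alpha z_1+\beta z_2+\gamma,\qquad \alpha,\beta,\gamma\in\C(E_3).
\]
Up to sign, $\alpha/\beta$ is a ratio of two different maximal minors of a generic $r\times(r+1)$ matrix. It is therefore transcendental over $\C(E_1,E_2)$. Hence different conjugates of the pair $(z_1,z_2)$ give different conjugates of $z$ over $\C(E_1,E_2,E_3)$. So $z$ has degree at least $D_1D_2$ over this field.
\end{proof}

\section{Standard monomials}\label{monomials}

\subsection{A basis of $\C[\s_r]$}
A \emph{chain} is a sequence of positions that increases strictly in both coordinates. The minors of size $r+1$ form a Gr\"obner basis of the ideal of $\s_r$ for a diagonal term order \cite{Stu}. So the monomials whose support contains no chain of length $r+1$ form a basis of $\C[\s_r]$.

Let $\Pi_r$ be the set of maps $\pi:[k]^2\to\{0,\dots,r\}$ that are weakly increasing in each argument. Put
\[
B_\pi=\{(i+\pi(i,j),\,j+\pi(i,j)) : i,j\in[k]\}\subset[n]^2 .
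\]
Reading along diagonals shows that $B_\pi$ has $k^2$ elements and determines $\pi$. The next lemma is a form of the lattice path description of Herzog and Trung \cite{HT}. We include a proof.

\begin{lemma}\label{chains}
A set $F\subset[n]^2$ contains no chain of length $r+1$ if and only if it is disjoint from some $B_\pi$.
\end{lemma}

\begin{proof}
Let $(p_h,q_h)_{0\le h\le r}$ be a chain. Then $h\mapsto\pi(p_h-h,q_h-h)$ is a weakly increasing map of $\{0,\dots,r\}$ to itself, so it has a fixed point $h$. For this $h$ we have $(p_h,q_h)\in B_\pi$.

Conversely, suppose $F$ has no such chain. Define $\pi(i,j)$ recursively as the least $h\ge\max\{\pi(i-1,j),\pi(i,j-1)\}$ with $(i+h,j+h)\notin F$, reading missing values of $\pi$ as $0$. By induction, $F$ contains a chain of length $\pi(i,j)$ whose members $(p,q)$ satisfy $p<i+\pi(i,j)$ and $q<j+\pi(i,j)$. Indeed, one appends the rejected positions to the chain of the larger predecessor. Hence $\pi\in\Pi_r$, and $F\cap B_\pi=\emptyset$.
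\end{proof}

The complement of each $B_\pi$ has $N$ elements. So \eqref{hilb} recovers $d_{n,r,0}=|\Pi_r|$, and in particular $d_{n,r,0}\le2^{n^2}$.

\subsection{Degrees in Valiant's range}

\begin{proof}[Proof of Theorem \ref{valiant}]
The upper bound is \eqref{mono}. Choose $S\subset[a]^2$ with $|S|=s$. If $\pi(a,a)=0$, then $S\subset B_\pi$. The monomials supported outside $B_\pi$ then lie in $A_S$, and they belong to our basis. By \eqref{hilb}, $J_S$ is a component whose degree is at least the number of $\pi\in\Pi_r$ with $\pi(a,a)=0$.

Any $\pi$ is determined by the Young diagram $\{\pi=0\}\subset\nu$ and the map $\max\{\pi-1,0\}\in\Pi_{r-1}$. If $\pi(a,a)>0$, then the Durfee square of this diagram has side $j<a$. There are $\binom kj^2$ diagrams in $\nu$ whose Durfee square has side $j$. Since $|\Pi_{r-1}|=d_{n-1,r-1,0}$, the first assertion follows.

For the second, \eqref{hook} gives
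\[
\frac{d_{n-1,r-1,0}}{d_{n,r,0}}=\prod_{x\in\nu}\Big(1-\frac1{n+\ct(x)}\Big)\le e^{-k^2/2n}\le e^{-\epsilon^2n/2}.
\]
Take $a=\lceil\sqrt\gamma\,n\rceil$. If $\gamma$ is small and $n$ is large, then $a\le k$ and $\sum_{j<a}\binom kj^2\le(en/a)^{2a}\le e^{\epsilon^2n/4}$.
\end{proof}

\subsection{Equations of low degree}
Like \cite{KV}, we compare dimensions of spaces of polynomials. The gain comes from using Hilbert functions in place of a parametrization.

\begin{proposition}\label{upper}
The union of any $M$ of the varieties $J_S$ with $|S|=k^2-u$ has an equation of degree at most $n^2(M\,d_{n,r,0})^{1/u}$.
\end{proposition}

\begin{proof}
By \eqref{ring}, $\C[J_S]$ is a graded subring of $\C[\s_r][y_e:e\in S]$. By Lemma \ref{chains}, the latter is spanned by the images of $d_{n,r,0}$ polynomial rings, each in $N+|S|=n^2-u$ variables. Therefore
\[
\dim\C[J_S]_m\le d_{n,r,0}\binom{m+n^2-u-1}{m}.
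\]
On the other hand, for $m=\lfloor n^2(Md_{n,r,0})^{1/u}\rfloor$,
\[
\binom{m+n^2-1}{m}\Big/\binom{m+n^2-u-1}{m}=\prod_{i=n^2-u}^{n^2-1}\Big(1+\frac mi\Big)>\Big(1+\frac m{n^2}\Big)^u\ge M\,d_{n,r,0}.
\]
So some nonzero form of degree $m$ restricts to zero on all $M$ varieties.
\end{proof}

\section{Bilinear systems}\label{bilinear}

\subsection{From solutions to certificates}
A \emph{system of format $(k,r)$} is a matrix equation $XY=Z$, with $X,Y,Z$ of sizes $k\times r$, $r\times k$ and $k\times k$. Exactly $k^2$ of the entries of $X,Y,Z$ are distinct unknowns, and the others are given complex numbers. A solution is \emph{simple} if the $k^2\times k^2$ Jacobian matrix is invertible there.

\begin{example}\label{seed}
Consider the system of format $(2,2)$
\[
\begin{pmatrix}x_1&1\\1&x_2\end{pmatrix}\begin{pmatrix}y_1&1\\1&y_2\end{pmatrix}=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
It reads $x_1y_1=x_2y_2=0$ and $x_1+y_2=x_2+y_1=1$. It has the two simple solutions $(x_1,x_2,y_1,y_2)=(0,0,1,1)$ and $(1,1,0,0)$.
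\end{example}

Call a finite family of points of $\C^u$ \emph{$D$-free} if no nonzero polynomial of degree less than $D$ vanishes on it. This says that an evaluation matrix has full rank, so it persists under small perturbations of the points. It is also unaffected by rescaling the coordinates. If $G\subset\C$ has $D$ elements, then the grid $G^u$ is $D$-free.

\begin{lemma}\label{lift}
Let $U$ be a set of $u$ unknowns in a system of format $(k,r)$. Suppose the values of $U$ at finitely many simple solutions form a $D$-free family. Then $\s_{r,r+k}$ has a $(u,D)$-certificate.
\end{lemma}

\begin{proof}
Write an $n\times n$ matrix as $\left(\begin{smallmatrix}A&Y\\X&Z\end{smallmatrix}\right)$, with $A$ of size $r$. Where $A$ is invertible, $\s_r$ is defined by $XA^{-1}Y=Z$. Let $E$ be the set of the $N$ positions not occupied by unknowns. Let $e_0\in\C^E$ consist of $A=I$ and the given numbers.

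By the implicit function theorem, each simple solution extends to a holomorphic section of $\s_r\to\C^E$ near $e_0$. Hence $E$ is a transcendence basis of $K$. Suppose $P(e,y)$ is a polynomial on $\C^E\times\C^U$, of degree less than $D$ in $y$, that vanishes on $\s_r$. For $e$ near $e_0$, the sections supply a $D$-free family on which $P(e,\cdot)$ vanishes. So $P=0$.
\end{proof}

\subsection{Many copies of a system}
The next lemma fits $v^2$ copies of a system into a format only $O(v)$ times larger. The quadratic weights are taken from Strassen's degeneration of matrix multiplication to independent scalar products \cite{Str}.

\begin{lemma}\label{copies}
Let $\Gamma$ be a finite set of simple solutions of a system of format $(k,r)$, and let $v\ge1$. There are systems of format $(vk,(2v-1)r)$, depending on $t\in\C^*$, with the following properties.
\begin{enumerate}
\item Their unknowns are $v^2$ copies of the original unknowns, each multiplied by a power of $t$.
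\item For each $\gamma\in\Gamma^{v^2}$ and all small $t$, there is a simple solution which, with these powers removed, tends to $\gamma$ as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le i,l<v$, let $(X_{i,l},Y_{i,l},Z_{i,l})$ be a copy of the system with its own unknowns. For indices outside this range, let these symbols denote zero matrices. For $0\le i,l<v$ and $0\le j\le2v-2$, define the blocks of three larger matrices by
\[
\mathbf X_{ij}=t^{j^2-2ij}X_{i,j-i},\qquad
\mathbf Y_{jl}=t^{-2jl}\,Y_{j-l,l},\qquad
\mathbf Z_{il}=t^{-(i+l)^2}Z_{i,l}.
\]
Each of the $(vk)^2$ unknowns occurs exactly once, so $\mathbf{XY}=\mathbf Z$ is a system of the stated format. Multiplying its $(i,l)$ block by $t^{(i+l)^2}$ gives
\[
\sum_j t^{(j-i-l)^2}X_{i,j-i}\,Y_{j-l,l}=Z_{i,l}.
\]
These equations are polynomial in $t$. At $t=0$ they become the $v^2$ separate systems $X_{i,l}Y_{i,l}=Z_{i,l}$, whose Jacobian at $\gamma$ is invertible. Now apply the implicit function theorem.
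\end{proof}

\begin{lemma}\label{output}
Suppose a system of format $(k,r)$ has $D$ simple solutions with pairwise different matrices $X$. Then some system of format $(k+1,r+k)$ has $D$ simple solutions at which one unknown takes $D$ different values.
\end{lemma}

\begin{proof}
Choose $\xi\in\C^k$ and $\eta\in\C^r$ so that the $D$ values of $\xi^TX\eta$ are distinct. Introduce $2k+1$ new unknowns $w,y\in\C^k$ and $z\in\C$, and consider
\[
\begin{pmatrix}X&-I_k\\0&\xi^T\end{pmatrix}\begin{pmatrix}Y&\eta\\0&w\end{pmatrix}=\begin{pmatrix}Z&0\\y^T&z\end{pmatrix}.
\]
This says that $XY=Z$, $w=X\eta$, $y=0$ and $z=\xi^Tw$. The Jacobian is block triangular, so simple solutions extend to simple solutions. At each of them $z=\xi^TX\eta$.
\end{proof}

\begin{proposition}\label{balanced}
Let $\mu=\min\{r,k\}\ge2$ and $\theta=48^{-2}$. If $u=1$ or $u\le\mu^2/576$, then $\s_{r,n}$ has a $(u,2^{\theta\mu^2/u})$-certificate.
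\end{proposition}

\begin{proof}
If $u=1$ and $\mu<24$, then Example \ref{seed} and Lemmas \ref{lift} and \ref{pad} give a $(1,2)$-certificate, which suffices. Otherwise put $v=\lceil\sqrt u\,\rceil\le2\sqrt u$ and $b=\lfloor\mu/(12v)\rfloor$. Then $b\ge1$, and so $b\ge\mu/(48\sqrt u)$.

Apply Lemma \ref{copies} to Example \ref{seed}, making $b^2$ copies, and fix a small $t$. We obtain a system of format $(2b,4b-2)$ that has $D=2^{b^2}$ simple solutions with different matrices $X$. Lemma \ref{output} turns it into a system of format $(2b+1,6b-2)$. In this system an unknown $z$ takes a set $G$ of $D$ values at simple solutions.

Now apply Lemma \ref{copies} a second time, making $v^2$ copies of the last system. Let $U$ consist of the $v^2$ copies of $z$. After rescaling, the values of $U$ at the resulting simple solutions tend to the grid $G^{v^2}$. They are therefore $D$-free for small values of the new parameter.

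Both numbers in the final format are at most $12vb\le\mu$. Lemmas \ref{lift} and \ref{pad} thus give a $(v^2,D)$-certificate for $\s_{r,n}$. Finally, $v^2\ge u$ and $b^2\ge\theta\mu^2/u$.
\end{proof}

\subsection{Lower bounds for equations}

\begin{proposition}\label{lower}
Let $\mu=\min\{r,k\}\ge2$. If $u=1$ or $u\le c_0k\mu$, then $\s_{r,n}$ has a $(u,2^{c_0k\mu/u})$-certificate.
\end{proposition}

\begin{proof}
Note that $c_0<\theta/12$. For $r\ge k$ the claim follows from Proposition \ref{balanced}. So let $\mu=r<k$.

Suppose first that $u\le n/(2r)$. Put $n'=\lfloor n/u\rfloor$, so that $n'\ge2r$ and $n'\ge n/(2u)$. Put $q=\lfloor(n'+r)/(3r)\rfloor\ge n'/(6r)$. By Proposition \ref{balanced}, $\s_{r,2r}$ has a $(1,2^{\theta r^2})$-certificate. By Lemma \ref{glue}, we can glue $q$ copies of it in a matrix of size $2rq+(q-1)(r-1)\le n'$. This gives a $(1,D)$-certificate with
\[
D=2^{\theta r^2q}\ge2^{\theta rn/(12u)}.
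\]
Combine $u$ copies of this certificate by Lemma \ref{product}, and enlarge the matrix by Lemma \ref{pad}.

Suppose next that $u>n/(2r)$. Put $p=\lfloor n/(2r)\rfloor\ge n/(4r)$ and $u'=\lceil u/p\rceil$. Then
\[
u'\le 8ru/n\le8c_0r^2\le r^2/576 .
\]
By Proposition \ref{balanced}, $\s_{r,2r}$ has a $(u',D)$-certificate with $D=2^{\theta r^2/u'}\ge2^{\theta rn/(8u)}$. Combine $p$ copies of it in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equations}]
The upper bounds are Proposition \ref{upper} with $M=1$ and with $M=\binom{n^2}{s}$, using $d_{n,r,0}\le2^{n^2}$.

Each $J_S$ contains $\s_r$, which has no equation of degree at most $r$. So $\delta_{n,r,s}\ge r+1$. This already gives $\delta_{n,r,s}\ge2^{c_0k\mu/u}$ when $u>c_0k\mu$. For the other values of $u$, use Proposition \ref{lower} and Lemma \ref{cert}.

Finally, a nonzero polynomial of degree at most $s$ has a monomial supported on some $S$ with $|S|=s$. It then does not vanish on $L^S\subset\cR[n,r,s]$. So $\Delta_{n,r,s}\ge s+1$.
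\end{proof}

\section{Schubert calculus}\label{schubert}

By B\'ezout's theorem, a system of format $(k,r)$ has at most $2^{k^2}$ simple solutions. To reach $(cn/k)^{k^2}$ when $k$ is much smaller than $n$, we need a different construction.

\subsection{Counting completions}
The variety in the next proof is a diagram variety in the sense of Liu \cite{Liu}; see also \cite{Paw}. The proposition is a standard computation in that setting. Grassmannian compactifications were applied to matrix completion problems in \cite{HRW}.

\begin{proposition}\label{lr}
Let $\lambda^1,\dots,\lambda^q$ be partitions of total size $k^2$. Let $S\subset[n]^2$ be the union of their diagrams, placed in pairwise disjoint rows and columns. For general $M\in\Mat_n$, exactly $c^\nu_{\lambda^1\cdots\lambda^q}$ matrices of rank at most $r$ agree with $M$ outside $S$.
\end{proposition}

\begin{proof}
Identify a matrix $B$ with its graph $\Gamma_B\in Gr(n,2n)$. We must count the $B\in L^S$ with $\dim(\Gamma_B\cap\Gamma_M)\ge k$. The locus $\{\Gamma:\dim(\Gamma\cap\Gamma_M)\ge k\}$ is a Schubert variety in general position. Its class is $s_\nu(\mathcal T^*)$, where $\mathcal T$ is the tautological bundle.

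The graphs of the matrices supported on the diagram $\lambda^i$ form a Schubert cell in the Grassmannian of the $i$th block. Its closure $X_i$ has dimension $|\lambda^i|$, and $\int_{X_i}s_\kappa(\mathcal T_i^*)$ is $1$ for $\kappa=\lambda^i$ and $0$ otherwise. (Depending on conventions, all the $\lambda^i$ are conjugated here. This is harmless because $\nu=\nu'$.)

Taking direct sums identifies $\prod_iX_i$ with the closure of $L^S$ in $Gr(n,2n)$. On this product, $\mathcal T$ is the sum of the $\mathcal T_i$ and a trivial bundle. Therefore
\[
\int_{\prod X_i}s_\nu(\mathcal T^*)=\sum_{\kappa^1,\dots,\kappa^q}c^\nu_{\kappa^1\cdots\kappa^q}\prod_i\int_{X_i}s_{\kappa^i}(\mathcal T_i^*)=c^\nu_{\lambda^1\cdots\lambda^q}.
\]
By Kleiman's theorem \cite{Kle}, the intersection is transverse and lies in the open part $L^S$.
\end{proof}

For example, when $k=3$, nine single cells give $42$ completions and three diagrams $(2,1)$ give $2$. Both numbers agree with computations in \cite{Alu}.

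\begin{corollary}\label{lrcert}
Suppose moreover that $S\subset[r]^2$ and $D=c^\nu_{\lambda^1\cdots\lambda^q}>1$. Then $\s_{r,r+k+1}$ has a $(1,D)$-certificate.
\end{corollary}

\begin{proof}
Let $E$ be the complement of $S$ in $[n]^2$, where $n=r+k$. By Proposition \ref{lr}, $E$ is a transcendence basis of $K$ and $[K:\C(E)]=D$. The field $K$ is generated over $\C(E)$ by the entries of the upper left $r\times r$ block $A$. So $A^{-1}$ has $D$ distinct conjugates over $\C(E)$.

Add a row and a column, keeping the rank equal to $r$. Their first $r$ entries form vectors $\xi,\eta$, whose coordinates are algebraically independent over $K$. Their common entry is $\xi^TA^{-1}\eta$, which therefore has $D$ distinct conjugates over $\C(E,\xi,\eta)$.
\end{proof}

\subsection{Large coefficients with small diagrams}
We find a large Littlewood--Richardson coefficient by averaging, as in \cite{PPY}. The extra requirement here is that the diagrams occupy few rows and columns. To ensure this we adapt the Cauchy--Schwarz argument of Vershik and Kerov \cite{VK}. Random square tableaux are studied in depth in \cite{PR}.

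\begin{lemma}\label{firstrow}
Let $m\le k^2/2$. Let $\lambda$ be the shape occupied by $1,\dots,m$ in a uniformly random standard tableau of shape $\nu$. Then $\lambda_1$ and $\lambda'_1$ both have expectation at most $3\sqrt m$.
\end{lemma}

\begin{proof}
For $\kappa\subset\nu$ of size $j$, let $g^\kappa$ be the number of standard tableaux of shape $\nu/\kappa$. Then $\sum_{|\kappa|=j}f^\kappa g^\kappa=f^\nu$. Rotating $\nu/\kappa$ by a half turn gives a partition $\bar\kappa$ and negates contents. We have $g^\kappa=f^{\bar\kappa}$, and $\dim S_\kappa\C^k=\dim S_{\bar\kappa}\C^k$ by duality. The formula $\dim S_\kappa\C^k=\frac{f^\kappa}{j!}\prod_{x\in\kappa}(k+\ct(x))$ now yields
\[
\frac{g^\kappa}{f^\kappa}=\frac{(k^2-j)!}{j!}\cdot\frac{\prod_{x\in\kappa}(k+\ct(x))}{\prod_{x\in\nu/\kappa}(k-\ct(x))}.
\]
Let $\kappa^+\subset\nu$ be obtained from $\kappa$ by adding a cell $x$ to the first row. For $j\le k^2/2$,
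\[
\frac{f^\kappa g^{\kappa^+}}{g^\kappa f^{\kappa^+}}=\frac{k^2-\ct(x)^2}{(j+1)(k^2-j)}\le\frac2{j+1}.
\]
So the probability that $j+1$ lies in the first row is
\[
\frac1{f^\nu}\sum_\kappa f^\kappa g^{\kappa^+}
\le\sqrt{\frac2{j+1}}\cdot\frac1{f^\nu}\sum_\kappa\sqrt{f^\kappa g^\kappa}\sqrt{f^{\kappa^+}g^{\kappa^+}}
\le\sqrt{\frac2{j+1}},
\]
where the sums run over $\kappa$ of size $j$ with $\kappa_1<k$. Summing over $0\le j<m$ bounds the expectation of $\lambda_1$ by $2\sqrt{2m}$. Transposition gives the same bound for $\lambda'_1$.
\end{proof}

\begin{proposition}\label{large}
If $310k<r\le4k^2$, then $\s_{r,r+k+1}$ has a $(1,D)$-certificate with $D=(r/(310k))^{k^2}$.
\end{proposition}

\begin{proof}
Put $b=\lceil24k^2/r\rceil$. Then $b\le28k^2/r<k/2$. Write $k^2=m_1+\dots+m_q$, with $1\le m_i\le b^2$ and $q=\lceil k^2/b^2\rceil\le2k^2/b^2$. Restricting the irreducible $\mathfrak S_{k^2}$-module $[\nu]$ to $\mathfrak S_{m_1}\times\dots\times\mathfrak S_{m_q}$ gives
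\[
f^\nu=\sum_{|\lambda^i|=m_i}c^\nu_{\lambda^1\cdots\lambda^q}\,f^{\lambda^1}\cdots f^{\lambda^q}.
\]
Dividing by $f^\nu$ defines a probability distribution on tuples $(\lambda^1,\dots,\lambda^q)$. The marginal of $\lambda^i$ is determined by the restriction of $[\nu]$ to $\mathfrak S_{m_i}$. It gives $\lambda$ the probability $f^\lambda g^\lambda/f^\nu$, so it is the distribution in Lemma \ref{firstrow}.

The expectation of $\sum_i(\lambda^i_1+(\lambda^i)'_1)$ is therefore at most $6qb\le12k^2/b\le r/2$. By Markov's inequality, with probability at least $1/2$ the diagrams fit into $[r]^2$ in pairwise disjoint rows and columns.

There are at most $\prod_i2^{m_i}=2^{k^2}$ tuples, and $\prod_if^{\lambda^i}\le\prod_i\sqrt{m_i!}\le b^{k^2}$. The mean hook length of $\nu$ is $k$, so $f^\nu\ge(k^2)!/k^{k^2}\ge(k/e)^{k^2}$. Hence some tuple that fits satisfies
\[
c^\nu_{\lambda^1\cdots\lambda^q}\ge\frac12\Big(\frac k{2eb}\Big)^{k^2}\ge\Big(\frac r{112\,e\,k}\Big)^{k^2}\ge D .
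\]
Now apply Corollary \ref{lrcert}.
\end{proof}

\subsection{Degrees of the components}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{mono}, it suffices for the upper bounds to estimate $d_{n,r,0}$. A map $\pi\in\Pi_r$ is determined by the $r$ Young diagrams $\{\pi<h\}\subset\nu$, where $1\le h\le r$. So $d_{n,r,0}\le\binom{2k}{k}^r\le4^{rn}$. Next, pairing opposite contents gives $\prod_{x\in\nu}(n+\ct(x))\le n^{k^2}$, while
\[
\prod_{x\in\nu}h(x)=\frac{(k^2)!}{f^\nu}\ge\sqrt{(k^2)!}\ge\Big(\frac k{\sqrt e}\Big)^{k^2}.
\]
By \eqref{hook}, $d_{n,r,0}\le(2n/k)^{k^2}$.

Proposition \ref{lower} with $u=1$, together with Lemma \ref{cert}, gives $d_{n,r,s}\ge2^{c_0k\mu}$. This proves the lower bound in (1) and the first lower bound in (2).

It remains to prove the second lower bound in (2). Take $c\le1/2480$. There is nothing to prove unless $n>620k$. In that case $310(k-1)<n/2\le r<k^2\le4(k-1)^2$, so Proposition \ref{large} applies with $k-1$ in place of $k$. Since $n/(620k)\le k\le2^k$, Lemma \ref{cert} gives
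\[
d_{n,r,s}\ge\Big(\frac n{620k}\Big)^{(k-1)^2}\ge\Big(\frac n{620k}\Big)^{k^2}\,2^{-2k^2}=\Big(\frac n{2480k}\Big)^{k^2}.
\]

The last assertions of the theorem follow by taking logarithms. In case (2), use the bound $2^{ck^2}$ when $n/k\le c^{-2}$, and the bound $(cn/k)^{k^2}$ otherwise.
\end{proof}

\end{document}
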